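\documentclass[reqno,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bfseries\Large Strict separation and partial regularity\\
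for a bulk-surface convective Cahn--Hilliard system\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the bulk phase-field of a three-dimensional bulk-surface
convective Cahn--Hilliard system can reach the pure phases. First, we prove
uniform strict separation for positive times if the derivative of the potential
blows up at least like $(1-|s|)^{-2/7}$. This exponent is below $1/3$, the limit
of what the regularity of strong solutions gives at a fixed time. Second, for
the Flory--Huggins potential, we show that the times at which a pure phase is
attained form a set of zero $1/4$-dimensional Hausdorff measure, and that the
contact set in space-time has parabolic dimension at most one. Both results
cover all bulk-surface couplings and include the classical Neumann problem.
Whether the contact set is empty for the Flory--Huggins potential is not
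decided here.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded domain with boundary $\Ga$, and set
$Q=\Om\times(0,T)$ and $\Sigma=\Ga\times(0,T)$. The subject of this paper is the
\emph{bulk-surface convective Cahn--Hilliard system}
\begin{subequations}\label{CH}
\begin{align}
&\partial_t\phi+\operatorname{div}(\phi\bv)=\Delta\mu,
 &&\mu=-\Delta\phi+F'(\phi) &&\text{in }Q,\label{CH:b}\\
&\partial_t\psi+\operatorname{div}_\Ga(\psi\bw)=\Delta_\Ga\theta-\beta\dn\mu,
 &&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\dn\phi &&\text{on }\Sigma,\label{CH:s}\\
&K\dn\phi=\alpha\psi-\phi, &&L\dn\mu=\beta\theta-\mu &&\text{on }\Sigma,\label{CH:c}
\end{align}
\end{subequations}
with initial data $(\phi_0,\psi_0)$. The unknowns are the phase-fields
$\phi,\psi$ and the chemical potentials $\mu,\theta$. The velocity fields
$\bv,\bw$ are given, and the mobilities and interface parameters are set to one.
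We allow $K,L\in[0,\infty]$, where $K=\infty$ means $\dn\phi=0$ and $L=\infty$
means $\dn\mu=0$. If $K=L=\infty$ and $\bv=\mathbf 0$, then \eqref{CH:b} is the
classical Cahn--Hilliard equation with Neumann boundary conditions.

The potentials $F$ and $G$ are defined on $[-1,1]$, and their derivatives blow
up at the \emph{pure phases} $\pm1$. The main example is the
\emph{Flory--Huggins potential}
\begin{equation}\label{log}
F_{\log}(s)=\tfrac{\Theta}{2}\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]
-\tfrac{\Theta_c}{2}s^2,\qquad 0<\Theta<\Theta_c .
\end{equation}
A solution is \emph{strictly separated} if it keeps a positive distance from
$\pm1$. In that case the singularity of the potential plays no further role.

\paragraph{State of the art and related literature.}
Knopf and Stange \cite{KS} constructed strong solutions of \eqref{CH} for all
$K$ and $L$. For potentials of logarithmic type, they proved uniform separation
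of $\psi$, and also of $\phi$ if $\Om$ is two-dimensional. In three dimensions,
they obtained $\norm{\phi(t)}_{L^\infty(\Om)}<1$ only for almost every $t$.
Later work treats Leray-type velocity fields \cite{GKS}, non-constant
mobilities in two dimensions \cite{St}, and the long-time dynamics \cite{KPSY}.
For the non-convective system, separation is known for positive times in two
dimensions and for large times in three dimensions \cite{FW,LW}.

The picture for the classical equation is the same. Separation for \eqref{log}
in two dimensions goes back to Miranville and Zelik \cite{MZ}; see
\cite{GGG,GP} for weaker assumptions on the potential. In three dimensions it is
known for the nonlocal equation \cite{Po} and for a relaxed model \cite{CGGGR},
but it is a long-standing open problem for the local equation. The available
three-dimensional results require an algebraic singularity
$|F'(s)|\gtrsim(1-|s|)^{-p}$. This was used with large $p$ in \cite{MZ}, and
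Londen and Petzeltov\'a \cite{LP} lowered the exponent to $p>3/7$. An elementary
argument gives $p\ge1/3$, and we regard this range as known. No argument that
uses only the regularity of strong solutions at a fixed time can do better (see
Remark~\ref{rem:third}).

\paragraph{Goals and novelties of this paper.}
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item \emph{Separation below the exponent $1/3$.} We prove uniform strict
separation in three dimensions for all $p\ge2/7$ (Theorem~\ref{thm:sep}). The
key is a weighted estimate for $\mu$ that scales better than the bound in
$L^\infty(0,T;H^1(\Om))$ and needs no growth condition on $F$
(Proposition~\ref{prop:w}). A spatial weight $|x-x_0|^{-\gamma}$ gains a power
of order $\gamma$. We show that its cost in time is only of order $\gamma^2$.
To this end, we test with operators in time that are compatible with every
monotone nonlinearity. They are a scale-invariant version of the Zames--Falb
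multipliers of control theory \cite{ZF}.

\item \emph{Partial regularity for the logarithmic potential.} For \eqref{log},
the contact times have zero $1/4$-dimensional Hausdorff measure, and the contact
set has dimension at most $1$ in a space-time of parabolic dimension $7$
(Theorem~\ref{thm:part}). These statements are modeled on the results of
Scheffer \cite{Sch} and Caffarelli, Kohn and Nirenberg \cite{CKN} for the
Navier--Stokes equations. We know of no earlier bound of this kind for
Cahn--Hilliard equations. The proof uses half a time derivative of $\mu$, an
estimate of the type found by Savar\'e \cite{Sa} for evolution inequalities.
\end{enumerate}
The result one would like to have is uniform separation for \eqref{log} in three
dimensions. We neither prove nor disprove it.

\paragraph{Structure of this paper.}
Section~\ref{S2} fixes the setting, and Section~\ref{S3} states the results. In
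Section~\ref{S4}, we show that local averages of the solution must blow up at a
definite rate at every contact point. This is combined with the weighted
estimate in Section~\ref{S5} and with the time regularity of $\mu$ in
Section~\ref{S6}. The multiplier is analyzed in the Appendix.

\section{Notation, assumptions and preliminaries}\label{S2}

\subsection{Notation}
\begin{enumerate}[label=\textbf{(N\arabic*)}]
\item We write $\LL^p=L^p(\Om)\times L^p(\Ga)$, define $\HH^k$ and
$\mathcal W^{k,p}$ in the same way, and denote the inner product of $\LL^2$ by
$(\cdot,\cdot)$. We abbreviate $U=(\phi,\psi)$, $\Xi=(\mu,\theta)$ and
$b=(b_\Om,b_\Ga)=(\bv\cdot\nabla\phi,\bw\cdot\nabla_\Ga\psi)$.
\item Let $\HH^1_{L,\beta}=\HH^1$ if $L>0$, and
$\HH^1_{0,\beta}=\{(f,g)\in\HH^1:f=\beta g\text{ on }\Ga\}$. Its dual norm is
$\norm{\cdot}_*$. It carries the symmetric bilinear form
$(\cdot,\cdot)_{L,\beta}$ associated with
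\[
\norm{(f,g)}_{L,\beta}^2=\int_\Om|\nabla f|^2\dd x+\int_\Ga|\nabla_\Ga g|^2\dd\Ga
+\frac1L\int_\Ga(\beta g-f)^2\dd\Ga,
\]
where the last term is omitted for $L\in\{0,\infty\}$. The space
$\HH^1_{K,\alpha}$ and its form are defined analogously.
\item The symbols $\mathfrak H^s$ and $\dim$ denote Hausdorff measure and
Hausdorff dimension on $\R$. By $\dim_{\rm par}$ we mean Hausdorff dimension in
$\R^3\times\R$ for the metric $|x-x'|+|t-t'|^{1/4}$.
\end{enumerate}

\subsection{Assumptions}
The following assumptions hold throughout the paper.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The domain $\Om$ is of class $C^2$. Moreover,
$K,L\in[0,\infty]$, $|\alpha|\le1$, $\beta\in\R$ and
$\alpha\beta|\Om|+|\Ga|\ne0$.
\item\label{A2} The fields $\bv$ and $\bw$ are divergence-free and tangential to
$\Ga$. For some $\epsilon_0>0$,
\begin{align*}
\bv&\in H^1(0,T;\mathbf L^{6/5}(\Om))\cap L^2(0,T;\mathbf L^3(\Om))
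 \cap L^\infty(0,T;\mathbf L^2(\Om)),\\
\bw&\in H^1(0,T;\mathbf L^{1+\epsilon_0}(\Ga))\cap
 L^2(0,T;\mathbf L^{2+\epsilon_0}(\Ga))\cap L^\infty(0,T;\mathbf L^2(\Ga)).
\end{align*}
\item\label{A3} We have $F=F_1+F_2$ and $G=G_1+G_2$, where $F_2'$ and $G_2'$ are
Lipschitz. The functions $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ are strongly
convex and vanish at $0$ together with their first derivatives. Moreover,
$F_1'(s),G_1'(s)\to\pm\infty$ as $s\to\pm1$, and for some $\lambda\in[1,2)$,
\[
|F_1'(\alpha s)|\le C(1+|G_1'(s)|),\qquad
G_1''(s)\le Ce^{C|G_1'(s)|^\lambda}\qquad\text{for all }s\in(-1,1).
\]
\item\label{A4} The pair $(\phi_0,\psi_0)\in\HH^1_{K,\alpha}$ takes values in
$[-1,1]$ and satisfies \eqref{weak2} below for some
$\Xi\in\HH^1_{L,\beta}$. If $L=\infty$, the means of $\phi_0$ and $\psi_0$ lie in
$(-1,1)$. If $L<\infty$, then $\bar m,\beta\bar m\in(-1,1)$, where
$\bar m=(\beta\int_\Om\phi_0+\int_\Ga\psi_0)/(\beta^2|\Om|+|\Ga|)$.
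\end{enumerate}
These are the hypotheses of \cite[Theorem 3.11(b)]{KS}. They impose no rate on
the blow-up of $F_1'$. We measure this rate by the non-increasing function
\[
\Phi(\delta)=\min\{F_1'(1-\delta),-F_1'(-1+\delta)\}\quad(0<\delta\le1),
\qquad \Phi(\delta)=0\quad(\delta>1).
\]
Some results use one of the conditions
\begin{align}
&\liminf_{\delta\to0}\,\delta^{p}\,\Phi(\delta)>0,\tag{S$_p$}\label{Sp}\\
&\liminf_{\delta\to0}\,\Phi(\delta)/|\ln\delta|>0.\tag{S$_{\log}$}\label{Slog}
\end{align}
The choice $F=G=F_{\log}$ satisfies \ref{A3} and \eqref{Slog}. The choice
$F_1'(s)=G_1'(s)=s(1-s^2)^{-p}$ with $0<p<1$ satisfies \ref{A3} and \eqref{Sp}.

\subsection{Preliminaries}
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} By \cite[Theorems 3.7 and 3.11(b)]{KS}, system \eqref{CH} has a
unique strong solution. It satisfies
\begin{equation}\label{reg}
\begin{aligned}
&U\in L^\infty(0,T;\mathcal W^{2,6}),
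&&\partial_tU\in L^\infty(0,T;(\HH^1_{L,\beta})')\cap L^2(0,T;\HH^1),\\
&(F'(\phi),G'(\psi))\in L^\infty(0,T;\LL^6),
&&\Xi\in L^\infty(0,T;\HH^1_{L,\beta})\cap L^2(0,T;\HH^2),
\end{aligned}
\end{equation}
and there is $\delta_*>0$ such that
\begin{equation}\label{psi}
|\psi|\le1-\delta_*\quad\text{on }\overline\Sigma.
\end{equation}
For almost every $t$,
\begin{align}
(\partial_tU+b,Z)&=-(\Xi,Z)_{L,\beta}&&\text{for all }Z\in\HH^1_{L,\beta},\label{weak1}\\
(\Xi,Z)&=(U,Z)_{K,\alpha}+\big((F'(\phi),G'(\psi)),Z\big)
&&\text{for all }Z\in\HH^1_{K,\alpha}.\label{weak2}
\end{align}
By compactness, $\phi\in C([0,T];C^1(\overline\Om))$. Moreover,
$b\in L^\infty(0,T;\LL^2)$. Fatou's lemma shows that $F'(\phi(t))$ is bounded in
$L^6(\Om)$ for \emph{every} $t$, and hence it is weakly continuous in $t$.
Defining $\Xi(t)$ by the second equations in \eqref{CH:b} and \eqref{CH:s}, we
obtain a weakly continuous function. Thus $\Xi(t)$ is bounded in
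$\HH^1_{L,\beta}$ for every $t\in[0,T]$.

\item\label{P2} Let $\mathcal N$ be the kernel of $(\cdot,\cdot)_{L,\beta}$. It
consists of locally constant pairs. For $f\in\LL^2$ with $f\perp\mathcal N$, let
$\mathcal Sf\in\HH^1_{L,\beta}$ be the solution of
$(\mathcal Sf,Z)_{L,\beta}=-(f,Z)$, $Z\in\HH^1_{L,\beta}$, that is orthogonal to
$\mathcal N$. The quantities $\norm{\mathcal Sf}_{L,\beta}$,
$\norm{\mathcal Sf}_{\HH^1}$ and $\norm f_*$ are equivalent, and
$\norm{\mathcal Sf}_{\HH^2}\le C\norm f_{\LL^2}$ by
\cite[Proposition A.1]{KS}.

\item\label{P3} The harmonic extension $\mathcal E$ is bounded from $L^2(\Ga)$
to $H^{1/2}(\Om)\hookrightarrow L^3(\Om)$ and from $H^1(\Ga)$ to $H^{3/2}(\Om)$;
see \cite{JK}.

\item\label{P4} With $H^{-1}(\Om)=H^1_0(\Om)'$, we have
\begin{equation}\label{interp}
\norm f_{L^2(\Om)}^2\le C\norm f_{H^{-1}(\Om)}\norm f_{H^1(\Om)},\qquad
\norm{(f,g)}_{\LL^2}^2\le C\norm{(f,g)}_*\norm{(f,g)}_{\HH^1}
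\end{equation}
for all $(f,g)\in\HH^1$. Indeed, the integral of $f^2$ over a boundary strip of
width $\delta$ is at most $C\delta\norm f_{L^2}\norm f_{H^1}$. The first
inequality follows by testing $f$ with
$f\min\{1,\operatorname{dist}(\cdot,\Ga)/\delta\}$, where
$\delta=c\norm f_{L^2}/\norm f_{H^1}$ and $c$ is small. The second one follows
from the first by testing $(f,g)$ with $(\beta\mathcal Eg,g)$.

\item\label{P5} Let $P_s$ be the Neumann heat semigroup on $\Om$. It is positive
and satisfies $P_s1=1$. Its kernel obeys \cite[Theorem 3.2.9]{Da}
\begin{equation}\label{gauss}
0\le p_s(x,x')\le Cs^{-3/2}e^{-c|x-x'|^2/s}\qquad(0<s\le1).
\end{equation}
\end{enumerate}

\section{Main results}\label{S3}

Let $(\phi,\psi,\mu,\theta)$ be the strong solution from \ref{P1}. Its
\emph{contact set} and its set of \emph{contact times} are
\[
\CC=\{(x,t)\in\overline\Om\times(0,T]:|\phi(x,t)|=1\},\qquad
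\TT=\{t\in(0,T]:\norm{\phi(t)}_{L^\infty(\Om)}=1\}.
\]
Since $\phi$ is continuous, both sets are relatively closed, and $\phi$ is
uniformly separated on every compact set of times in $(0,T]\setminus\TT$.

\subsection{Uniform strict separation}

\begin{theorem}\label{thm:sep}
Assume \ref{A1}--\ref{A4}, and suppose that \eqref{Sp} holds for some
$p\ge2/7$. Then $\CC=\emptyset$. Hence, for every $t_1\in(0,T)$, there is
$\delta>0$ such that
\[
|\phi(x,t)|\le1-\delta\qquad\text{for all }(x,t)\in\overline\Om\times[t_1,T].
\]
If $\norm{\phi_0}_{L^\infty(\Om)}<1$, this also holds for $t_1=0$.
\end{theorem}

The proof is given in Section~\ref{S5}. It uses only \eqref{reg}, \eqref{psi}
and $\bv\in L^\infty(0,T;\mathbf L^2(\Om))$, and no time derivative of the
velocity fields.

\begin{remark}\label{rem:third}
Let $\phi(x_0,t)=1$ with $x_0\in\Om$. Since
$W^{2,6}(\Om)\hookrightarrow C^{1,1/2}(\overline\Om)$, we have
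$1-\phi(x,t)\le C|x-x_0|^{3/2}$. If $p\ge1/3$, this contradicts
$F'(\phi(t))\in L^6(\Om)$. Now let $F_1'(s)=s(1-s^2)^{-p}$ with $p<1/3$, and
choose $3/2<a<\min\{2,1/(2p)\}$. Then $\phi=1-|x-x_0|^a$ satisfies
$\phi\in W^{2,6}$, $F'(\phi)\in L^6$ and $-\Delta\phi+F'(\phi)\in H^1$ near
$x_0$. Thus, for $2/7\le p<1/3$, the spatial regularity in \eqref{reg} permits
contact, and it is the evolution that excludes it.
\end{remark}

\subsection{Partial regularity}

\begin{theorem}\label{thm:part}
Assume \ref{A1}--\ref{A4}.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Without any further condition on $F$, we have $\dim\TT\le1/4$.
\item If \eqref{Sp} holds with $0<p<1/3$, then
$\dim\TT\le\frac{1-3p}{4(1+p)}$.
\item If \eqref{Slog} holds, in particular if $F=F_{\log}$, then
\[
\mathfrak H^{1/4}(\TT)=0\qquad\text{and}\qquad\dim_{\rm par}\CC\le1 .
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{S6}. For comparison,
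\cite[Theorem 3.11(a)]{KS} states that $\mathfrak H^1(\TT)=0$.

From now on, $c$ and $C$ denote positive constants that may depend on the
solution and on the point $(x_0,t_0)$ or the time $t_1$ under consideration.

\section{Blow-up rates at contact points}\label{S4}

\begin{lemma}\label{lem:bd}
If $K<\infty$, then $\CC\subset\Om\times(0,T]$.
\end{lemma}

\begin{proof}
If $K=0$, then $|\phi|=|\alpha\psi|\le1-\delta_*$ on $\Ga$ by \eqref{psi}. Let
$0<K<\infty$, and suppose that $\phi(x_0,t_0)=1$ with $x_0\in\Ga$. As $x_0$ is a
maximum point, $\dn\phi(x_0,t_0)\ge0$. This contradicts
$K\dn\phi=\alpha\psi-1<0$. The value $-1$ is excluded in the same way.
\end{proof}

We set $r_j=2^{-j}$, $s_j=r_j^2$ and $h_j=r_j^4$. For $t\ge h_j$, we write
$\bar f_j(t)=h_j^{-1}\int_{t-h_j}^tf(\sigma)\dd\sigma$ and define
\begin{align*}
M_j(x,t)&=\frac1{s_j}\int_{s_{j+1}}^{s_j}\big|P_s\bar\mu_j(t)\big|(x)\dd s
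+\frac1{s_j}\big|P_{s_{j+1}}\big(\bar\phi_j(t)-\bar\phi_{j+1}(t)\big)\big|(x),\\
M_j^*(x,t)&=1+\sum_{i\ge j}4^{j-i}M_i(x,t).
\end{align*}

\begin{proposition}\label{prop:rate}
At every point $(x_0,t_0)\in\CC$, the following holds as $j\to\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $M_j^*\to\infty$.
\item If \eqref{Sp} holds, then $\liminf r_j^{2p/(1+p)}M_j^*>0$.
\item If \eqref{Slog} holds, then $\liminf M_j^*/j>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, we may assume $\phi(x_0,t_0)=1$. Let $j$ be large, and set
\[
g_j(s)=P_s\big(1-\bar\phi_j(t_0)\big)(x_0)>0,\qquad p_s=p_s(x_0,\cdot).
\]
Green's formula and \eqref{CH:b} give
\[
g_j'(s)=P_s\bar\mu_j(t_0)(x_0)
-\frac1{h_j}\int_{t_0-h_j}^{t_0}\int_\Om p_sF'(\phi)\dd x\dd t
+\int_\Ga p_s\,\dn\bar\phi_j(t_0)\dd\Ga .
\]
The boundary term is bounded. Indeed, if $x_0\in\Om$, then $p_s\le C$ on $\Ga$
by \eqref{gauss}. If $x_0\in\Ga$, then $K=\infty$ by Lemma~\ref{lem:bd}, and the
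term vanishes. The contribution of $F_2'(\phi)$ is bounded. So is the
contribution of the negative part of $F_1'(\phi)$, because it vanishes near
$(x_0,t_0)$ and $p_s\le C$ away from $x_0$. With respect to the probability
measure $h_j^{-1}p_s\dd x\dd t$, the function $1-\phi\ge0$ has mean $g_j(s)$.
Hence the set $\{1-\phi\le2g_j(s)\}$ has measure at least $1/2$. Consequently,
\[
g_j'(s)+\tfrac12\Phi(2g_j(s))\le|P_s\bar\mu_j(t_0)|(x_0)+C .
\]
We integrate this from $s_{j+1}$ to $s\in[s_{j+1},s_j]$ and compare
$g_j(s_{j+1})$ with $g_{j+1}(s_{j+1})$. This yields
\begin{equation}\label{rec}
g_j(s)+\frac12\int_{s_{j+1}}^s\Phi(2g_j(s'))\dd s'
\le g_{j+1}(s_{j+1})+s_j(M_j+C).
\end{equation}
By continuity, $g_j(s_j)\to1-\phi(x_0,t_0)=0$. Summing \eqref{rec} with $s=s_j$
therefore shows that the right-hand side of \eqref{rec} is at most $Cs_jM_j^*$.
In particular, $g_j\le Cs_jM_j^*$ on $[s_{j+1},s_j]$. Since $\Phi$ is
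non-increasing, \eqref{rec} now implies
\[
\Phi(Cs_jM_j^*)\le CM_j^*\qquad\text{for all large }j.
\]
As $\Phi(\delta)\to\infty$ for $\delta\to0$, we obtain (a). Under \eqref{Sp},
either $s_jM_j^*\ge c$ or $(s_jM_j^*)^{-p}\le CM_j^*$, which gives (b). Under
\eqref{Slog}, either $M_j^*\ge j$ or $CM_j^*\ge\Phi(Cjs_j)\ge cj$, which gives
(c).
\end{proof}

\section{A weighted estimate and strict separation}\label{S5}

Throughout this section and the Appendix, we fix
\[
\kappa=0.97,\qquad\gamma=0.232,\qquad\eta=0.239 .
\]
Note that $\gamma/\sqrt{1-\gamma^2}<\eta$.

\subsection{The weighted estimate}

\begin{proposition}\label{prop:w}
Let $t_0\in(0,T]$. Suppose that $x_0\in\Om$, or that $x_0\in\Ga$ and
$K=\infty$. Then
\begin{equation}\label{west}
\int_0^{t_0}\!\!\int_\Om\left(\frac{|\mu(t_0-\tau)|^2}{\tau^{\kappa}}
+\frac{|\phi(t_0-\tau)-\phi(t_0)|^2}{\tau^{1+\kappa}}\right)
\frac{\dd x\dd\tau}{|x-x_0|^{2+\gamma}}<\infty .
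\end{equation}
\end{proposition}

With $\gamma$ replaced by $0$, this would follow from \eqref{reg} and Hardy's
inequality for every $\kappa<1$. The gain lies in the fact that
$4\kappa+\gamma>4$.

If $x_0\in\Om$, we fix a cut-off function $\chi\in C_c^\infty(\Om;[0,1])$ that
equals $1$ near $x_0$. If $x_0\in\Ga$, we set $\chi\equiv1$. For
$\ep\in(0,1)$, let
\[
k(x)=(|x-x_0|^2+\ep^2)^{-1/2},\qquad\rho=k^\gamma,\qquad q=\nabla k/k .
\]
Unless stated otherwise, constants are independent of $\ep$. We have
\begin{equation}\label{rho}
\norm\rho_{L^6(\Om)}+\norm\rho_{L^2(\Ga)}+\norm{(1-\chi)\rho}_{W^{1,\infty}(\Om)}\le C .
\end{equation}
We first use the classical ground state substitution to locate the numerical
range of $-\Delta$ in the weighted space.

\begin{lemma}\label{lem:sec}
For complex-valued $f\in H^1(\Om)$, let
$\mathfrak a(f)=\int_\Om\nabla(\chi\rho\bar f)\cdot\nabla f\dd x$. There is
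$\mathfrak a_0(f)\in\mathbb C$ such that
\[
|\mathfrak a(f)-\mathfrak a_0(f)|\le C\norm f_{H^1(\Om)}^2,\quad
|\Im\mathfrak a_0(f)|\le\eta\Re\mathfrak a_0(f),\quad
\Re\mathfrak a_0(f)\ge c\int_\Om\rho|q|^2|f|^2\dd x .
\]
\end{lemma}

\begin{proof}
By \eqref{rho}, we may replace $\chi$ by $1$ in $\mathfrak a(f)$. Writing
$f=k^{(1-\gamma)/2}\xi$, we obtain
\begin{align*}
\int_\Om\nabla(\rho\bar f)\cdot\nabla f\dd x
&=\int_\Om k\Big(\nabla\bar\xi+\tfrac{1+\gamma}2q\bar\xi\Big)\cdot
\Big(\nabla\xi+\tfrac{1-\gamma}2q\xi\Big)\dd x\\
&=\mathfrak a_0(f)+\frac12\int_\Ga\dn k\,|\xi|^2\dd\Ga,
\end{align*}
where
\[
\mathfrak a_0(f)=\int_\Om k\Big(|\nabla\xi|^2+\tfrac{1-\gamma^2}4|q|^2|\xi|^2\Big)
-\tfrac12\Delta k\,|\xi|^2\dd x
+i\gamma\int_\Om k\Im(\bar\xi\,q\cdot\nabla\xi)\dd x .
\]
We have $-\Delta k=3\ep^2k^5\ge0$, $k|\xi|^2=\rho|f|^2$, and
\[
|\nabla\xi|^2+\tfrac{1-\gamma^2}4|q|^2|\xi|^2\ge\sqrt{1-\gamma^2}\,|q||\xi||\nabla\xi| .
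\]
This proves the last two claims. Moreover, $|\dn k|\le Ck$ on $\Ga$. This is
clear if $x_0\in\Om$, and for $x_0\in\Ga$ it follows from
$|(x-x_0)\cdot\mathbf n(x)|\le C|x-x_0|^2$. The boundary term is thus bounded by
$C\norm\rho_{L^2(\Ga)}\norm f^2_{L^4(\Ga)}\le C\norm f^2_{H^1(\Om)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
We write $[f,g]=\int_\Om\chi\rho fg\dd x$, and a prime denotes $\partial_\tau$.

\medskip\noindent\textbf{Step 1.} \emph{We rewrite the equations backward in
time.} Let $\vartheta=\beta\mathcal E\theta$ if $x_0\in\Ga$ and $L=0$, and let
$\vartheta=0$ otherwise. Set $\mu_*=\mu-\vartheta$. For $\tau>0$, with
$t(\tau)=\max\{t_0-\tau,0\}$, we define
\begin{align*}
z(\tau)&=\phi(t(\tau))-\phi(t_0),&
\ell(\tau)&=F_1'(\phi(t(\tau)))-F_1'(\phi(t_0)),\\
u(\tau)&=\mathbf 1_{\{\tau<t_0\}}\,\mu_*(t(\tau)),&
W(\tau)&=\int_0^\tau u(\sigma)\dd\sigma .
\end{align*}
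The function $u$ is bounded in $H^1(\Om)$. By \eqref{reg} and \eqref{interp},
we have $z'\in L^2(0,\infty;H^1(\Om))\cap L^4(0,\infty;L^2(\Om))$. Hence
\begin{equation}\label{z}
\norm{z(\tau)}_{H^1(\Om)}\le C\min\{\tau,1\}^{1/2},\qquad
\norm{z(\tau)}_{L^2(\Om)}\le C\min\{\tau,1\}^{3/4}.
\end{equation}
With $u_0=\mu_*(t_0)$, the second equation in \eqref{CH:b} becomes
$\ell=\Delta z+u-u_0+e$, where
\[
e(\tau)=\vartheta(t(\tau))-\vartheta(t_0)-F_2'(\phi(t(\tau)))+F_2'(\phi(t_0))
+\mathbf 1_{\{\tau\ge t_0\}}\,\mu_*(0).
\]
We claim that
\begin{equation}\label{e}
\norm{\rho e(\tau)}_{L^2(\Om)}\le C\norm{e(\tau)}_{L^3(\Om)}\le C\min\{\tau,1\}^{1/4}.
\end{equation}
Only the terms with $\vartheta$ need an argument. If they are present, then
$K=\infty$, so $\theta=-\Delta_\Ga\psi+G'(\psi)$. By \eqref{psi} and
\eqref{reg},
\[
\norm{\theta(t)-\theta(t_0)}_{H^1(\Ga)'}\le C\norm{\psi(t)-\psi(t_0)}_{H^1(\Ga)}
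\le C|t-t_0|^{1/2}.
\]
Interpolating with the bound in $H^1(\Ga)$, we get
$\norm{\theta(t)-\theta(t_0)}_{L^2(\Ga)}\le C|t-t_0|^{1/4}$. Now \eqref{e}
follows from \ref{P3}.

Next, $z'=-\Delta u+b_\Om(t_0-\tau)$ for $\tau<t_0$. Let $\xi\in H^1(\Om)$, and
assume $\xi\in H^1_0(\Om)$ if $x_0\in\Ga$ and $L=0$. Testing with $\chi\rho\xi$
and integrating in time, we find
\begin{equation}\label{zW}
[\xi,z(\sigma)]=\int_\Om\nabla(\chi\rho\xi)\cdot\nabla W(\sigma)\dd x
+\langle\mathsf F(\sigma),\xi\rangle .
\end{equation}
Here $\mathsf F(0)=0$ and $\mathsf F'(\tau)=0$ for $\tau>t_0$. For $\tau<t_0$,
\[
\langle\mathsf F'(\tau),\xi\rangle=[b_\Om(t_0-\tau),\xi]
-\frac1L\int_\Ga\rho\,(\beta\theta-\mu)(t_0-\tau)\,\xi\dd\Ga,
\]
where the boundary integral occurs only if $x_0\in\Ga$ and $0<L<\infty$. By
\eqref{rho}, we have $\norm{\mathsf F'}_{H^1(\Om)'}\le C$. The choices
$\xi=u(\tau)$ and $\xi=u_0$ are admissible in \eqref{zW}. Since $\chi\dn z=0$ on
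$\Ga$, we arrive at
\begin{equation}\label{five}
\begin{aligned}
[\ell(\tau),z(\sigma)]={}&-\int_\Om\nabla z(\tau)\cdot\nabla(\chi\rho z(\sigma))\dd x
+\int_\Om\nabla(\chi\rho u(\tau))\cdot\nabla W(\sigma)\dd x\\
&+\langle\mathsf F(\sigma),u(\tau)\rangle-[u_0,z(\sigma)]+[e(\tau),z(\sigma)] .
\end{aligned}
\end{equation}
For fixed $\ep$, the right-hand side is bounded, and it is
$O(\tau^{1/2}\sigma^{1/2}+\sigma+\tau^{1/4}\sigma^{3/4})$.

\medskip\noindent\textbf{Step 2.} \emph{We exploit the convexity of $F_1$.} For
$y\in\R$, consider the operators
\begin{align*}
\mathcal D_0f(\tau)&=\kappa f(\tau)-\tau f'(\tau),\\
\mathcal J_yf(\tau)&=\cosh(\tfrac{\kappa y}2)f(\tau)
-\tfrac12e^{-\kappa y/2}f(e^y\tau)-\tfrac12e^{\kappa y/2}f(e^{-y}\tau).
\end{align*}
They multiply the function $\tau^\zeta$ by the symbols
\begin{equation}\label{symb}
m_0(\zeta)=\kappa-\zeta,\qquad
j_y(\zeta)=\cosh(\tfrac{\kappa y}2)-\cosh\big((\zeta-\tfrac\kappa2)y\big),
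\end{equation}
both of which vanish at $\zeta=\kappa$. We claim that
\begin{equation}\label{pos}
\int_0^\infty[\ell,\mathcal Dz]\,\tau^{-\kappa-1}\dd\tau\ge0
\qquad\text{for }\mathcal D=\mathcal D_0\text{ and }\mathcal D=\mathcal J_y .
\end{equation}
The integrals converge absolutely by \eqref{five} and the bounds of Step~1. For
$\mathcal J_y$, a change of variables shows that the integral equals
\[
\frac12e^{-\kappa y/2}\int_0^\infty
\big[\ell(e^y\tau)-\ell(\tau),z(e^y\tau)-z(\tau)\big]\,\tau^{-\kappa-1}\dd\tau .
\]
This is non-negative because $F_1'$ is increasing. For $\mathcal D_0$, let
\[
R(\tau)=\int_\Om\chi\rho\,\big(F_1(\phi(t_0)+z)-F_1(\phi(t_0))-F_1'(\phi(t_0))z\big)\dd x .
\]
Convexity gives $0\le R\le[\ell,z]$. The chain rule for convex functionals
\cite[Lemme 3.3]{Br} gives $R'=[\ell,z']$. For $a>0$, we infer
\[
\int_a^\infty[\ell,\mathcal D_0z]\,\tau^{-\kappa-1}\dd\tau
\ge-\int_a^\infty(\tau^{-\kappa}R)'\dd\tau=a^{-\kappa}R(a)\ge0 .
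\]
Letting $a\to0$ proves \eqref{pos}.

\medskip\noindent\textbf{Step 3.} \emph{We pass to the Mellin transform.} Let
$\hat f(\zeta)=\int_0^\infty f(\tau)\tau^{-\zeta-1}\dd\tau$, understood in the
$L^2$ sense on vertical lines. Then $\widehat{\tau f'}=\zeta\hat f$, and
$\widehat{\mathcal Df}=m_{\mathcal D}\hat f$, where $m_{\mathcal D}$ is the
symbol from \eqref{symb}. For real $f$ and $g$, Plancherel's theorem in the
variable $\ln\tau$ reads
\[
\int_0^\infty fg\,\tau^{-c_1-c_2-1}\dd\tau
=\frac1{2\pi}\int_\R\overline{\hat f(c_1+i\omega)}\,\hat g(c_2+i\omega)\dd\omega .
\]
The same holds for bounded bilinear forms of Hilbert space valued functions. We
use the three lines
\[
\zeta_n=\frac\kappa2+\frac n4+i\omega,\qquad n=0,1,2 .
\]
Since $1/2<\kappa<1$, the bounds of Step~1 imply
\begin{equation}\label{lines}
\begin{aligned}
&\int_\R(1+\omega^2)\Big(\norm{\hat z(\zeta_0)}_{H^1}^2+\norm{\hat z(\zeta_1)}_{L^2}^2
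+\norm{\hat W(\zeta_2)}_{H^1}^2+\norm{\hat{\mathsf F}(\zeta_2)}_{(H^1)'}^2\Big)\dd\omega\le C,\\
&\int_\R\norm{\rho\,\hat e(\zeta_1-\tfrac12)}_{L^2}^2\dd\omega\le C .
\end{aligned}
\end{equation}
For the derivative on the line $\zeta_1$, we used
\[
\int_0^{t_0}\tau^{1/2-\kappa}\norm{z'}_{L^2}^2\dd\tau
\le\Big(\int_0^{t_0}\tau^{1-2\kappa}\dd\tau\Big)^{1/2}\norm{z'}_{L^4(0,t_0;L^2)}^2 .
\]
The other bounds follow directly from \eqref{z}, \eqref{e},
$z'\in L^2(0,\infty;H^1(\Om))$ and
$\norm W_{H^1}+\norm{\mathsf F}_{(H^1)'}\le C\min\{\tau,1\}$.

We apply $\mathcal D$ to \eqref{five} in the variable $\sigma$, set
$\sigma=\tau$, and insert the result into \eqref{pos}. By \eqref{zW}, the
function $\varphi(\sigma)=[u_0,z(\sigma)]$ is Lipschitz and bounded, with
$\varphi(0)=0$. Its contribution is therefore
$-m_{\mathcal D}(\kappa)\hat\varphi(\kappa)=0$. We transform the first term of
\eqref{five} on the line $\zeta_0$. In the second and third terms, we write
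$u=\tau^{-1}(\tau W')$ and use the line $\zeta_2$. In the last term, we use the
lines $\zeta_1-\frac12$ and $\zeta_1$. For $m=m_{\mathcal D}$, this gives
\begin{equation}\label{main}
\Re\int_\R m(\zeta_0)\,\overline{\mathfrak a(\hat z(\zeta_0))}
-\bar\zeta_2m(\zeta_2)\,\mathfrak a(\hat W(\zeta_2))\dd\omega
\le\Re\int_\R m(\zeta_1)E_1+m(\zeta_2)E_2\dd\omega,
\end{equation}
where
\[
E_1=\Big[\overline{\hat e(\zeta_1-\tfrac12)},\hat z(\zeta_1)\Big],\qquad
E_2=\bar\zeta_2\Big\langle\hat{\mathsf F}(\zeta_2),\overline{\hat W(\zeta_2)}\Big\rangle .
\]
By \eqref{lines}, we have $\int_\R(1+|\omega|)(|E_1|+|E_2|)\dd\omega\le C$.

\medskip\noindent\textbf{Step 4.} \emph{We choose the multiplier.} Inequality
\eqref{main} is linear in $m$ and holds for $m_0$ and for every $j_y$. By
Lemma~\ref{lem:m}(a), \eqref{lines} and Fubini's theorem, it also holds for
\begin{equation}\label{m}
m(\zeta)=\kappa-\zeta+0.24\,\Big(\sqrt{4+\zeta(\kappa-\zeta)}-2\Big).
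\end{equation}
Since $|m(\zeta_n)|\le C(1+|\omega|)$, the right-hand side of \eqref{main} is at
most $C$. By Lemma~\ref{lem:sec} and \eqref{lines}, replacing $\mathfrak a$ by
$\mathfrak a_0$ changes the left-hand side by at most $C$. For complex numbers
$X$ and $A$ with $|\Im A|\le\eta\Re A$, we have
\[
\Re(XA)\ge(\Re X-\eta|\Im X|)\Re A .
\]
Hence Lemma~\ref{lem:m}(b) yields
\[
\int_\R\Re\mathfrak a_0(\hat z(\zeta_0))
+|\zeta_2|^2\Re\mathfrak a_0(\hat W(\zeta_2))\dd\omega\le C .
\]
By Lemma~\ref{lem:sec} and Plancherel's theorem, we conclude that
\[
\int_0^\infty\!\!\int_\Om\rho|q|^2\big(\tau^{-1-\kappa}z^2+\tau^{-\kappa}u^2\big)\dd x\dd\tau\le C .
\]
As $\ep\to0$, we have $\rho|q|^2\to|x-x_0|^{-2-\gamma}$. Fatou's lemma thus
gives \eqref{west} with $\mu_*$ in place of $\mu$. Finally, by \ref{P3},
$\vartheta(t)$ is bounded in $L^r(\Om)$ for every $r<\infty$, uniformly in $t$.
Since $2+\gamma<3$ and $\kappa<1$, its contribution to \eqref{west} is finite.
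\end{proof}

\subsection{Strict separation}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose that $(x_0,t_0)\in\CC$. By Lemma~\ref{lem:bd},
Proposition~\ref{prop:w} applies. The bound \eqref{gauss} and the
Cauchy--Schwarz inequality give
\[
|P_sf(x_0)|\le Cs^{(\gamma-1)/4}
\Big(\int_\Om\frac{|f|^2}{|x-x_0|^{2+\gamma}}\dd x\Big)^{1/2}.
\]
We apply this to $\bar\mu_j(t_0)$, $\bar\phi_j(t_0)-\phi(t_0)$ and
$\bar\phi_{j+1}(t_0)-\phi(t_0)$. With \eqref{west}, we obtain
\[
M_j(x_0,t_0)\le Cr_j^{(\gamma-1)/2}\big(h_j^{(\kappa-1)/2}+s_j^{-1}h_j^{\kappa/2}\big)
=2Cr_j^{-0.444}.
\]
Consequently, $M_j^*(x_0,t_0)\le Cr_j^{-0.444}$. For $p\ge2/7$, we have
$2p/(1+p)\ge4/9>0.444$. This contradicts Proposition~\ref{prop:rate}(b), so
$\CC=\emptyset$. The remaining claims follow from the continuity of $\phi$ on
$\overline Q$.
\end{proof}

\begin{remark}
In Step~4, the sector of $\mathfrak a_0$ has half-angle $\arcsin\gamma$, while
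the argument of $-\bar\zeta_2m_0(\zeta_2)$ reaches $\arcsin\kappa$. The sum of
these angles must stay below $\pi/2$. This restricts our argument to
$\gamma^2+\kappa^2<1$, so that $4\kappa+\gamma<\sqrt{17}$ and $p>0.28$. Covering
all $p>0$ in this way would require $4\kappa+\gamma$ arbitrarily close to $5$.
We have no reason to think that $2/7$ is a threshold of the equation itself.
\end{remark}

\section{Partial regularity}\label{S6}

\subsection{Time regularity of the chemical potentials}

By \ref{A2} and \eqref{weak1}, both $b$ and $\partial_tU$ are orthogonal to
$\mathcal N$. Let
\[
Y=(Y_\Om,Y_\Ga)=\mathcal S\,\partial_tU\in L^\infty(0,T;\HH^1)\cap L^2(0,T;\HH^2).
\]
Then $\Xi-Y-\mathcal Sb\in\mathcal N$. Hence $\Xi-Y\in L^\infty(0,T;\HH^2)$, and
in particular $\mu-Y_\Om\in L^\infty(Q)$.

\begin{lemma}\label{lem:half}
For all $h\in(0,T)$, we have
\[
\int_0^h\!\!\int_0^{T-\sigma}\norm{Y(t+\sigma)-Y(t)}_{\HH^1}^2\dd t\dd\sigma\le Ch^2 .
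\]
\end{lemma}

\begin{proof}
Write $\delta f(\sigma)=f(t+\sigma)-f(t)$, and let
$\Lambda=(F_1'(\phi),G_1'(\psi))$ and $\Pi=(F_2'(\phi),G_2'(\psi))$. By
convexity and the chain rule,
$\int_0^h(\delta\Lambda,\partial_tU(t+\sigma))\dd\sigma\ge0$. Moreover,
\[
\int_0^h(\delta U,\partial_tU(t+\sigma))_{K,\alpha}\dd\sigma
=\tfrac12\norm{\delta U(h)}_{K,\alpha}^2\ge0 .
\]
Thus \eqref{weak2} implies
$\int_0^h(\delta\Xi-\delta\Pi,\partial_tU(t+\sigma))\dd\sigma\ge0$. By the
definition of $Y$ and \eqref{weak1},
\[
(\delta\Xi,\partial_tU(t+\sigma))=-(\delta Y,Y(t+\sigma))_{L,\beta}+(\delta b,Y(t+\sigma)).
\]
Assumption \ref{A2} and \eqref{reg} show that
\[
\partial_tb=\big(\partial_t\bv\cdot\nabla\phi+\bv\cdot\nabla\partial_t\phi,\;
\partial_t\bw\cdot\nabla_\Ga\psi+\bw\cdot\nabla_\Ga\partial_t\psi\big)
\in L^1(0,T;(\HH^1)').
\]
Since $Y$ is bounded in $\HH^1$ and $F_2',G_2'$ are Lipschitz, we deduce that
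for almost every $t<T-h$,
\[
\int_0^h(\delta Y,Y(t+\sigma))_{L,\beta}\dd\sigma\le h\int_t^{t+h}g\dd t',\qquad
g=C\big(\norm{\partial_tb}_{(\HH^1)'}+\norm{\partial_tU}_{\LL^2}^2\big)\in L^1(0,T).
\]
Twice the integrand on the left equals
\[
\norm{\delta Y}_{L,\beta}^2+\norm{Y(t+\sigma)}_{L,\beta}^2-\norm{Y(t)}_{L,\beta}^2 .
\]
We integrate over $t\in(0,T-h)$. As $Y$ is bounded in $\HH^1$, the last two
terms cancel up to an error $Ch^2$. The remaining times $t>T-h$ contribute at
most $Ch^2$ as well. Now \ref{P2} gives the claim.
\end{proof}

We fix $t_1\in(0,T)$ and $j_0$ with $17h_{j_0}<t_1$. For $j\ge j_0$, let
$\mathcal I_j$ be the family of intervals $((n-1)h_j,nh_j]\cap(0,T]$ that meet
$[t_1,T]$, and let $I_j(t)$ be the one that contains $t$. For
$I\in\mathcal I_j$, set $I^*=I+[-16h_j,0]$, and let $Y^I$ be the mean of $Y$
over $I^*$. We define
\[
a_I^2=\frac1{|I^*|}\int_{I^*}\norm{Y-Y^I}_{\HH^1}^2\dd t,\qquad
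d_I^2=\int_{I^*}\norm{\partial_tU}_{\HH^1}^2\dd t .
\]
The intervals $I^*$ have bounded overlap. Lemma~\ref{lem:half} and \eqref{reg}
therefore give
\begin{equation}\label{ad}
\sum_{I\in\mathcal I_j}(a_I^2+d_I^2)\le C\qquad\text{for all }j\ge j_0 .
\end{equation}
By \ref{P2} and \eqref{interp}, we have
$\norm{\mathcal Sf}_{\HH^2}^2\le C\norm{\mathcal Sf}_{\HH^1}\norm f_{\HH^1}$.
Applying this to $\partial_tU$ minus its mean over $I^*$, we get
\begin{equation}\label{H2}
\frac{r_j^2}{|I^*|}\int_{I^*}\norm{Y-Y^I}_{\HH^2}^2\dd t\le Ca_Id_I .
\end{equation}
Finally, we write $\bar\mu_j$ as a bounded function plus the sum of the
increments $(\overline{Y_\Om})_i-(\overline{Y_\Om})_{i-1}$, $j_0<i\le j$. For
$t\in[t_1,T]$ and $j>j_0$, this yields
\begin{equation}\label{tele}
\begin{aligned}
M_j(x,t)\le C&+\sum_{i=j_0+1}^j\frac C{s_jh_i}\int_{s_{j+1}}^{s_j}\!\int_{I_i(t)^*}
P_s\big|Y_\Om(\sigma)-Y_\Om^{I_i(t)}\big|(x)\dd\sigma\dd s\\
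&+\frac1{s_j}\int_{I_j(t)^*}P_{s_{j+1}}|\partial_t\phi(\sigma)|(x)\dd\sigma .
\end{aligned}
\end{equation}

\subsection{The size of the contact set}

We use Frostman's lemma \cite[Theorems 8.8 and 8.17]{Ma}: a compact metric space
of positive $D$-dimensional Hausdorff measure carries a probability measure
$\nu$ with $\nu(B_\varrho)\le C\varrho^D$ for all balls of radius $\varrho$. We
also need a trace inequality.

\begin{lemma}\label{lem:tr}
Let $1<D<2$ and $0<s\le r^2\le1$. Let $\pi$ be a measure on $\overline\Om$ of
mass $|\pi|\le1$ with $\pi(B_\varrho)\le C_0\varrho^D$ for all balls of radius
$\varrho\ge r$. Then
\[
\int P_s|g|\dd\pi\le C|\pi|^{1-\frac1{2D}}\big(\norm g_{H^1(\Om)}+r\norm g_{H^2(\Om)}\big),
\]
where $C$ depends only on $\Om$, $D$ and $C_0$. If $s\ge r^2/4$, the last term
can be omitted.
\end{lemma}

\begin{proof}
We extend $g$ to $\R^3$ by a Sobolev extension operator. Suppose first that an
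absolutely continuous measure $\tilde\pi$ of mass $|\pi|$ satisfies the growth
bound for \emph{all} radii. Its Newtonian potential is then at most
$\int_0^\infty\min\{C\varrho^D,|\pi|\}\varrho^{-2}\dd\varrho\le C|\pi|^{1-1/D}$.
By duality,
\begin{equation}\label{T1}
\int|g|\dd\tilde\pi\le C|\pi|^{1-\frac1{2D}}\norm{\nabla g}_{L^2(\R^3)} .
\end{equation}
We have $\int P_s|g|\dd\pi=\int|g|\dd\pi_s$, where $\pi_s=P_s\pi$ has mass
$|\pi|$. By \eqref{gauss}, $\pi_s$ satisfies the growth bound for
$\varrho\ge r$. If $s\ge r^2/4$, its density is at most $Cr^{D-3}$, so
\eqref{T1} applies directly.

In general, we cover $\R^3$ by disjoint cubes $B$ of side $r$ and use
\[
\sup_B|g|\le\frac1{|B|}\int_B|g|\dd x
+Cr^{-1/2}\big(\norm{\nabla g}_{L^2(B)}+r\norm{\nabla^2g}_{L^2(B)}\big).
\]
We multiply by $\pi_s(B)$ and sum over $B$. The first term is covered by
\eqref{T1}, with $\tilde\pi$ obtained by spreading the mass $\pi_s(B)$ uniformly
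over $B$. For the second term, we use the Cauchy--Schwarz inequality and
$\pi_s(B)\le\min\{Cr^D,|\pi|\}\le Cr|\pi|^{1-1/D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
It suffices to consider the compact sets $\TT_1=\TT\cap[t_1,T]$ and
$\CC_1=\CC\cap\{t\ge t_1\}$ for fixed $t_1>0$.

\medskip\noindent\textbf{Step 1.} \emph{Contact times.} Let
$e_I=(a_I+d_I)^{3/4}d_I^{1/4}$. In the sum in \eqref{tele}, we use \eqref{H2}
and Agmon's inequality
$\norm g_{L^\infty}\le C\norm g_{H^1}^{1/2}\norm g_{H^2}^{1/2}$. In the last
term, we use $\norm{P_sg}_{L^\infty}\le Cs^{-1/4}\norm g_{L^6}$. This gives
\[
\sup_xM_j(x,t)\le N_j(t):=C+C\sum_{i=j_0+1}^jr_i^{-1/2}e_{I_i(t)} .
\]
Let $N_j^*=1+\sum_{i\ge j}4^{j-i}N_i$. For every $t\in\TT_1$, the sequence
$N_j^*(t)$ satisfies the lower bounds of Proposition~\ref{prop:rate}.

Suppose that $\mathfrak H^{D/4}(\TT_1)>0$ for some $D\in(0,2)$. Let $\nu$ be a
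Frostman measure on $\TT_1$, so that $\nu(I)\le Cr_i^D$ for $I\in\mathcal I_i$.
The Cauchy--Schwarz and H\"older inequalities, together with \eqref{ad}, yield
\[
\int e_{I_i(t)}\dd\nu(t)\le Cr_i^{D/2}\ep_i,\qquad
\ep_i=\Big(\int_{\{\operatorname{dist}(t,\TT_1)\le17h_i\}}
\norm{\partial_tU}_{\HH^1}^2\dd t\Big)^{1/8}\le C .
\]
Therefore,
\begin{equation}\label{N}
\int N_j\dd\nu\le C+C\sum_{i\le j}\ep_i\,r_i^{(D-1)/2}.
\end{equation}
We distinguish three cases and use Fatou's lemma in each of them.

If $D>1$, then $\int N_j^*\dd\nu\le C$. Hence $\liminf N_j^*<\infty$ holds
$\nu$-a.e., which contradicts Proposition~\ref{prop:rate}(a). This proves (a).
In particular, $\TT_1$ is a compact Lebesgue null set, and so $\ep_i\to0$.

If $\frac{1-3p}{1+p}<D<1$, then $\int N_j^*\dd\nu\le Cr_j^{(D-1)/2}$. Since
$\frac{1-D}2<\frac{2p}{1+p}$, this contradicts Proposition~\ref{prop:rate}(b)
under \eqref{Sp}. This proves (b).

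If $D=1$, then \eqref{N} and $\ep_i\to0$ give $\int N_j^*\dd\nu=o(j)$. Under
\eqref{Slog}, this contradicts Proposition~\ref{prop:rate}(c). Thus
$\mathfrak H^{1/4}(\TT_1)=0$.

\medskip\noindent\textbf{Step 2.} \emph{The contact set in space-time.} Assume
\eqref{Slog}, and suppose that $\dim_{\rm par}\CC_1>1$. Then, for some
$D\in(1,2)$, there is a Frostman measure $\nu$ of exponent $D$ on $\CC_1$ for the
parabolic metric. As in Step~1, we obtain a contradiction to
Proposition~\ref{prop:rate}(c) once we show that
\begin{equation}\label{oj}
\int M_j\dd\nu=o(j).
\end{equation}
For $I\in\mathcal I_i$, let $\nu_I$ be the spatial marginal of the restriction
of $\nu$ to $\overline\Om\times I$. It satisfies the hypothesis of
Lemma~\ref{lem:tr} with $r=r_i$. We integrate \eqref{tele} with respect to $\nu$
and apply that lemma together with \eqref{H2}. For the last term of
\eqref{tele}, we use the version of the lemma without the $H^2$ norm. By
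\eqref{ad}, we obtain
\begin{align*}
\int M_j\dd\nu&\le C+C\sum_{i=j_0+1}^j\sum_{I\in\mathcal I_i}
|\nu_I|^{1-\frac1{2D}}(a_I+d_I)\\
&\le C+C\sum_{i=j_0+1}^j\max_{I\in\mathcal I_i}|\nu_I|^{\frac{D-1}{2D}} .
\end{align*}
If no time slice has positive $\nu$-measure, then
$\max_{I\in\mathcal I_i}|\nu_I|\to0$, and \eqref{oj} follows.

Otherwise, we replace $\nu$ by its normalized restriction to such a slice
$\{t=t_0\}$. Its spatial marginal then satisfies the growth bound for all radii.
Lemma~\ref{lem:tr} with $r=\sqrt s$ gives
\[
\int P_s|\bar\mu_j(t_0)|\dd\nu\le C\norm{\bar\mu_j(t_0)}_{H^1(\Om)}\le C .
\]
The second term in the definition of $M_j$ is estimated as before, and its
integral is bounded. So \eqref{oj} holds in this case too, and (c) is proved.
\end{proof}

\appendix
\section{Appendix: Properties of the multiplier}

\begin{lemma}\label{lem:m}
Let $m$ be given by \eqref{m}, with the principal branch of the square root, and
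let $m_0$ and $j_y$ be as in \eqref{symb}.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a function $n\ge0$ on $\R\setminus\{0\}$ such that, whenever
$\frac\kappa2\le\Re\zeta\le\frac{\kappa+1}2$,
\[
m(\zeta)=m_0(\zeta)+0.24\int_\R j_y(\zeta)n(y)\dd y,\qquad
\int_\R|j_y(\zeta)|n(y)\dd y\le C(1+|\Im\zeta|).
\]
\item Let $\zeta_0=\frac\kappa2+i\omega$, $\zeta_2=\frac{\kappa+1}2+i\omega$ and
$X=-\bar\zeta_2m(\zeta_2)$. Then, for all $\omega\in\R$,
\[
\Re m(\zeta_0)-\eta|\Im m(\zeta_0)|\ge c,\qquad
\Re X-\eta|\Im X|\ge c(1+\omega^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi=\zeta-\kappa/2$ and $a^2=4+\kappa^2/4$, so that
$4+\zeta(\kappa-\zeta)=a^2-\xi^2$. We use the identities
\[
\sqrt w=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-e^{-ws}}{s^{3/2}}\dd s\quad(\Re w>0),
\qquad e^{\xi^2s}=\int_\R\cosh(\xi y)\frac{e^{-y^2/(4s)}}{\sqrt{4\pi s}}\dd y .
\]
Taking $w=a^2-\xi^2$ and $w=a^2-\kappa^2/4$ and subtracting, we obtain the
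representation with
\[
n(y)=\frac1{4\pi}\int_0^\infty e^{-a^2s-y^2/(4s)}s^{-2}\dd s\le Cy^{-2}e^{-|y|}.
\]
The last bound follows from $a^2s+y^2/(16s)\ge|y|$. Since $|\Re\xi|\le1/2$, we
have $|j_y(\zeta)|\le Ce^{|y|/2}\min\{1,(1+|\Im\zeta|)^2y^2\}$. This justifies
the change in the order of integration and proves the estimate.

(b) By symmetry, we may assume $\omega\ge0$. We have
$\zeta_0(\kappa-\zeta_0)=\kappa^2/4+\omega^2$ and $\kappa/2>0.48$. Hence
$\Re m(\zeta_0)\ge0.24\sqrt{4+\omega^2}$ and $\Im m(\zeta_0)=-\omega$, which
gives the first inequality.

Now let $\zeta=\zeta_2=0.985+i\omega$ and $c_0=0.985\cdot0.015=0.014775$. Then
$\zeta(\kappa-\zeta)=\omega^2-c_0-i\omega$. Write
$S=\sqrt{4+\zeta(\kappa-\zeta)}=S_1-iS_2$. From $S_1^2-S_2^2=4-c_0+\omega^2$ and
$2S_1S_2=\omega$, we get
\[
S_1\ge\max\{1.99,\omega\},\qquad 0\le S_2=\frac\omega{2S_1}\le\frac12 .
\]
We factorize $m(\zeta)=(\kappa-\zeta)(g_1+ig_2)$, where
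\[
g_1+ig_2=1+\frac{0.24\,\zeta}{2+S}
=1+0.24\,\frac{(0.985+i\omega)(2+S_1+iS_2)}{|2+S|^2}.
\]
Since $\omega S_2\le S_1/2$, we have $g_1\ge1$. Moreover,
\[
0\le g_2\le\frac{0.24\,\omega}{2+S_1}\Big(1+\frac{0.985}{2S_1(2+S_1)}\Big)
\le\frac{0.2552\,\omega}{2+S_1}\le\min\{0.064\,\omega,\,0.26\}.
\]
With $A=c_0+\omega^2$ and $B=\kappa\omega$, we have $X=(A+iB)(g_1+ig_2)$. The
polynomial $A-\eta B=c_0+\omega^2-0.23183\,\omega$ is positive. Therefore,
\[
\Re X-\eta|\Im X|=g_1(A-\eta B)-g_2(B+\eta A)\ge A-\eta B-g_2(B+\eta A).
\]
For $\omega\le1$, we use $g_2\le0.064\,\omega$ and $\omega^2\le\omega$. The
right-hand side is then at least $c_0+0.922\,\omega^2-0.2321\,\omega$. This
polynomial has a positive minimum, because
$0.2321^2<0.0539<0.0544<4\cdot0.922\,c_0$. For $\omega\ge1$, we use
$g_2\le0.26$ and $B\le A$. The right-hand side is then at least
$(1-\eta-0.26(1+\eta))A\ge0.4A$.
\end{proof}

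\end{document}
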